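\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\He}{\mathscr{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DEnd}{\operatorname{DEnd}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\dom}{\unrhd}
\newcommand{\sdom}{\rhd}
\newcommand{\lessdom}{\unlhd}
\newcommand{\notlessdom}{\ntrianglelefteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Til}[1]{\mathsf{T}\langle #1\rangle}
\newcommand{\bTil}[1]{\overline{\mathsf{T}}\langle #1\rangle}
\newcommand{\Weyl}[1]{\Delta\langle #1\rangle}
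\newcommand{\dd}{\mathfrak{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Annihilators over arbitrary rings]{Annihilators of permutation modules over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty and Nyman showed that the annihilator of a permutation module
$M^\lambda$ for the Iwahori--Hecke algebra of $\Sym_n$ is a cell ideal
in the integral and semisimple cases. We determine all commutative
rings, parameters $q$ and partitions $\lambda$ for which this is true:
an explicit product of cyclotomic polynomials in $q$ must be a non-zero
divisor. Over a field, the same condition characterizes the double
centralizer property of $M^\lambda$. When $\lambda$ has two rows, we
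find the dimension of the annihilator over every field.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $q$ be a unit in a nonzero commutative ring $R$, and let $\He_R$ be
the Iwahori--Hecke algebra of $\Sym_n$ over $R$ with parameter $q$. For
each partition $\lambda$ of $n$, the permutation module $M_R^\lambda$ is
annihilated by a certain cell ideal
$J_R^\lambda=\He_R[\notlessdom\lambda']^\sharp$, which has an explicit
basis of Murphy elements. Doty and Nyman \cite[Theorems 5.2 and 7.3]{DN},
building on work of H\"arterich \cite{Har}, proved that $J_R^\lambda$ is
the whole annihilator if $R=\Z[v,v^{-1}]$ and $q=v^2$, or if $R$ is a
field and $\He_R$ is semisimple. They also found that this fails for
$\lambda=(2,2)$ and $q=1$ in characteristic $2$.

We decide the question in every case. Let $D(\lambda)$ be the set of
integers $d$ with $2\le d\le\lambda_2$ which satisfy \emph{neither} of
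the conditions

(E1)\quad $d=\lambda_2>\lambda_3$ and $d$ divides $\lambda_1+1$;

(E2)\quad $d=2$, $\lambda_3\le 1$, and $\lambda_1-\lambda_2$ is odd.

\noindent
Writing $\Phi_d$ for the $d$th cyclotomic polynomial, put
\[
  \Theta_\lambda=\prod_{d\in D(\lambda)}\Phi_d .
\]
Our results are as follows.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item For every $R$, the annihilator of $M_R^\lambda$ equals
$J_R^\lambda$ if and only if $\Theta_\lambda(q)$ is not a zero divisor.
The natural map from $\He_R/J_R^\lambda$ to the double centralizer of
$M_R^\lambda$ is an isomorphism if and only if $\Theta_\lambda(q)$ is a
unit (Theorem \ref{thm:ring}).

\item If $R$ is a field, then $\Theta_\lambda(q)\ne0$ if and only if
$M_R^\lambda$ has the double centralizer property, and also if and only
if $M_R^\mu$ embeds in $M_R^\lambda$ for all $\mu\dom\lambda$ (Theorem
\ref{thm:field}).

\item If $R$ is any field and $\lambda$ has two rows, then the
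codimension of $J_R^\lambda$ in the annihilator is the size of an
explicit set of pairs of standard tableaux (Theorem \ref{thm:tworow}).
\end{enumerate}
Both theorems of Doty and Nyman are special cases of (i). When $\lambda$
has three or more rows and $\Theta_\lambda(q)=0$, we show that the
annihilator is larger than $J_R^\lambda$, but we do not determine its
dimension.

Several earlier results hold over arbitrary rings. Bowman, Doty and
Martin \cite{BDM} proved that the annihilator in $R\Sym_n$ of a tensor
power of the natural permutation module is a cell ideal. This is the
case of hook partitions at $q=1$, and $\Theta_\lambda=1$ for a hook.
Donkin \cite{Don:dc} obtained the cell ideal description and the double
centralizer property for a class of direct sums of permutation modules,
which includes these tensor powers and
$\bigoplus_{\mu\dom\lambda}M^\mu$. Such results are independent of the
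characteristic, so they do not locate the characteristics in which a
single $M^\lambda$ behaves well. In characteristic zero, a basis of
permutations for the quotient by the annihilator is given in \cite{RSS}.

At $q=1$ the problem is related to the primary decomposition of products
of determinantal ideals \cite{DEP,BV}. Through this relation, the
sufficiency of the condition $\operatorname{char}R>\lambda_2$ can be
deduced from a lemma of Bruns and Vetter; see \cite[Lemma 2.5]{BC}. In
\S\ref{sec:appl} we use the relation in the other direction, and show
that their restriction on the characteristic is sharp for squares of
determinantal ideals.

To prove that our condition is necessary, we remove columns from
$\lambda$, lift to characteristic zero, and apply the trivial character.
For sufficiency we follow the idea of \cite{DN} of embedding one
permutation module in another. The lowering operator alone is not enough
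for this, and Lemma \ref{lem:embed} supplies the other maps that are
needed. The proof of (iii) uses tilting modules for quantum $GL_2$; the
proofs of (i) and (ii) do not.

\section{Partitions and cyclotomic polynomials}\noindent
We write $\lambda\vdash n$ for partitions, $\lambda'$ for the transpose,
and $\dom$ for the dominance order on compositions. The set of standard
$\lambda$-tableaux is $\Tab(\lambda)$, and $f^\lambda$ is its
cardinality. Residues $m\bmod d$ are taken in $\{0,\dots,d-1\}$.

Let $\ZZ=\Z[z,z^{-1}]$. We regard $R$ as a $\ZZ$-algebra by $z\mapsto q$.
Put $[m]=1+z+\dots+z^{m-1}$, define $[m]!$ and the Gaussian coefficients
in the usual way, and set $[\mu]!=\prod_i[\mu_i]!$. The same symbols
denote the images of these elements in $R$. For $d\ge2$, the
multiplicity of $\Phi_d$ in $[\mu]!$ is
\[
  w_d(\mu)=\textstyle\sum_i\lfloor\mu_i/d\rfloor .
\]
It follows that
\begin{equation}\label{eq:carry}
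  \qbin{s+t}{t}=\prod_{d\,:\ (s\bmod d)+(t\bmod d)\,\ge\, d}\Phi_d .
\end{equation}

When $R$ is a field of characteristic $p\ge0$, we set
\[
  \Omega=\{d\ge2:\Phi_d(q)=0\}.
\]
If $\Omega$ is nonempty, with least element $e$, then $\Omega=\{e\}$ for
$p=0$ and $\Omega=\{e,ep,ep^2,\dots\}$ for $p>0$. In particular $\Omega$
is totally ordered by divisibility. We have $\Theta_\lambda(q)\ne0$ if
and only if $\Omega\cap D(\lambda)=\emptyset$.

The next two lemmas account for the definition of $D(\lambda)$.

\begin{lem}\label{lem:drop}
Let $d\in D(\lambda)$. For some $c\ge0$, the partition $\kappa$ obtained
by deleting the first $c$ columns of $\lambda$ is dominated by a
partition $\mu$ with $w_d(\mu)<w_d(\kappa)$.
\end{lem}

\begin{proof}
Moving boxes from a row of a partition to an earlier row, and then
sorting the rows, gives a more dominant partition.

Suppose there are $i<j$ with $\lambda_j\ge d$ and
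$\lambda_i-\lambda_j\not\equiv-1\pmod d$. Take $c=\lambda_j-d$. Then
$\kappa_j=d$ and $\kappa_i\not\equiv-1\pmod d$, so moving one box from
row $j$ to row $i$ lowers $w_d$.

Suppose there is no such pair. Then $\lambda_1-\lambda_2\equiv-1\pmod d$.
Also $\lambda_3<d$, since the three differences among
$\lambda_1,\lambda_2,\lambda_3$ cannot all be congruent to $-1$. As (E2)
fails we have $d\ge3$, and as (E1) fails we have $\lambda_2>d$. Take
$c=\lambda_2-d-1$. Then $\kappa_2=d+1$ and $d\mid\kappa_1$, so moving two
boxes from row $2$ to row $1$ lowers $w_d$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\mu\dom\lambda$ be partitions of $n$. There is a sequence of
compositions from $\lambda$ to $\mu$ in which each step replaces two
parts $a\ge b\ge1$ by $a+1$ and $b-1$, where
$D((a,b))\subseteq D(\lambda)$.
\end{lem}

\begin{proof}
Start with $\kappa=\lambda$. We maintain the conditions that
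$\kappa\lessdom\mu$ and that each $\kappa_l$ lies weakly between
$\lambda_l$ and $\mu_l$. If $\kappa\ne\mu$, let $j$ be least with
$\kappa_j>\mu_j$. By dominance there is an $i<j$ with $\kappa_i<\mu_i$.
Move a box from row $j$ to row $i$. Both conditions persist, because for
$i\le l<j$ the $l$th partial sum of $\kappa$ was strictly smaller than
that of $\mu$. The process ends at $\mu$, and $j$ never decreases along
the way.

The parts $a=\kappa_i$ and $b=\kappa_j$ satisfy
$a\ge\lambda_i\ge\lambda_j\ge b$. If $j\ge3$, then
$D((a,b))\subseteq\{2,\dots,\lambda_3\}\subseteq D(\lambda)$. If $j=2$,
then $(a,b)=(\lambda_1+t,\lambda_2-t)$ for some $t\ge0$. In this case an
integer $d\le b$ which satisfies (E1) or (E2) for $\lambda$ satisfies
the same condition for $(a,b)$; for (E1) note that $t$ must be $0$.
\end{proof}

\section{Murphy's basis of the Hecke algebra}\noindent
We use the conventions of \cite{DN}. The algebra $\He_R=\He_R(\Sym_n)$
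has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and
$(T_i+1)(T_i-q)=0$, and it has the basis $\{T_w:w\in\Sym_n\}$. Its
modules are right modules. The trivial and sign characters send $T_w$ to
$q^{\ell(w)}$ and $(-1)^{\ell(w)}$ respectively. Let $*$ be the
anti-involution fixing every $T_i$, and let $\sharp$ be the involution
with $T_i^\sharp=q-1-T_i$. Let $\tau(h)$ be the coefficient of the
identity in $h$. The bilinear form $(h,h')\mapsto\tau(hh')$ is symmetric
and nondegenerate.

For a composition $\mu$ of $n$ with Young subgroup $\Sym_\mu$, put
$x_\mu=\sum_{w\in\Sym_\mu}T_w$. For a row-standard $\mu$-tableau $t$,
let $d(t)$ be the permutation taking the tableau filled in order along
its rows to $t$. Set $x_{st}=T_{d(s)}^*x_\mu T_{d(t)}$. If $P$ is a set
of partitions of $n$, then $\He_R[P]$ denotes the span of the $x_{st}$
with $s,t\in\Tab(\mu)$ and $\mu\in P$.

\begin{thm}[Murphy \cite{Mur}]
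The elements $x_{st}$, for $s,t\in\Tab(\mu)$ and $\mu\vdash n$, form an
$R$-basis of $\He_R$. If $P$ is closed upwards under dominance, then
$\He_R[P]$ is a two-sided ideal.
\end{thm}

For $\lambda\vdash n$ we define two-sided ideals
\[
  I_R^\lambda=\He_Rx_\lambda\He_R,\qquad
  J_R^\lambda=\He_R[\notlessdom\lambda']^\sharp .
\]
By Murphy's theorem,
$\He_R[\dom\lambda]=\sum_{\mu\dom\lambda}I_R^\mu$. Moreover,
$\He_R[\dom\lambda]$ and $\He_R/J_R^\lambda$ are both free of rank
\[
  N_\lambda=\textstyle\sum_{\mu\dom\lambda}(f^\mu)^2 .
\]

\begin{lem}[H\"arterich \cite{Har}; see {\cite[Lemma 5.1]{DN}}]
\label{lem:Har}
For $\lambda\vdash n$ we have $x_\lambda\He_RJ_R^\lambda=0$.
\end{lem}

Murphy's theorem and this lemma are stated in \cite{DN} for integral
domains. They follow for every $R$ by base change from $\ZZ$.

\section{Permutation modules}\noindent
The permutation module $M_R^\mu=x_\mu\He_R$ is induced from the trivial
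module of the parabolic subalgebra for $\Sym_\mu$. We need the following
results of Dipper and James \cite{DJ}; see also \cite{Mat}.

(P1) The elements $m_t=x_\mu T_{d(t)}$, for $t$ row-standard, form a
basis of $M_R^\mu$. With $s_i=(i,i+1)$, the product $m_tT_i$ is $qm_t$,
$m_{ts_i}$, or $qm_{ts_i}+(q-1)m_t$, according as the row of $t$
containing $i$ is equal to, above, or below the row containing $i+1$.

(P2) Permuting the parts of $\mu$ does not change the isomorphism type
of $M_R^\mu$. Each $M_R^\mu$ is self-dual with respect to $*$.

(P3) The algebra $\End_{\He_\ZZ}(M_\ZZ^\mu)$ has a $\ZZ$-basis, indexed
by double cosets, which specializes to a basis of
$\End_{\He_R}(M_R^\mu)$ for every $R$.

(P4) Let $R$ be a field and $\mu\vdash n$. The intersection of the
kernels of all homomorphisms $M_R^\mu\to M_R^\nu$, for partitions
$\nu\sdom\mu$, lies in the Specht module and so has dimension at most
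$f^\mu$. This is a consequence of the kernel intersection theorem.
Dually, the images of all homomorphisms $M_R^\nu\to M_R^\mu$ with
$\nu\sdom\mu$ span a subspace of codimension at most $f^\mu$.

We first restate the problem in terms of $I_R^\lambda$.

\begin{lem}\label{lem:perp}
Let $R$ be a field. Then
$J_R^\lambda=\bigcap_{\mu\dom\lambda}\ann M_R^\mu$. Moreover,
$\ann M_R^\lambda=J_R^\lambda$ if and only if
$I_R^\lambda=\He_R[\dom\lambda]$.
\end{lem}

\begin{proof}
By nondegeneracy, $x_\mu\He_Rh=0$ if and only if $\tau(I_R^\mu h)=0$.
Thus $\ann M_R^\mu=(I_R^\mu)^\perp$, and the intersection in the
statement is $\He_R[\dom\lambda]^\perp$, of codimension $N_\lambda$. It
contains $J_R^\lambda$ by Lemma \ref{lem:Har}, since
$J_R^\lambda\subseteq J_R^\mu$ for $\mu\dom\lambda$. Comparing dimensions
gives the first assertion, and taking orthogonal complements gives the
second.
\end{proof}

For a partition $\mu$, let $\bar\mu$ be the result of deleting its first
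column.

\begin{lem}\label{lem:column}
If $I_R^\lambda=\He_R[\dom\lambda]$, then the corresponding equality
holds for $\bar\lambda$.
\end{lem}

\begin{proof}
Let $\lambda$ have $l$ nonzero parts. Put
$N=\He_R(\Sym_{n-l})/I_R^{\bar\lambda}$. Make $N$ a module for the
parabolic subalgebra $\He'=\He_R(\Sym_{n-l})\otimes\He_R(\Sym_l)$ by
letting the second factor act through the sign character, and put
$N^+=N\otimes_{\He'}\He_R$. We claim that, for $\mu\vdash n$ with
exactly $l$ nonzero parts,
\begin{equation}\label{eq:mackey}
  N^+x_\mu=0\quad\Longleftrightarrow\quad Nx_{\bar\mu}=0 .
\end{equation}

This is a Mackey computation. The double cosets
$\Sym_{(n-l,l)}w\Sym_\mu$ correspond to the compositions
$\beta=(\beta_1,\dots,\beta_l)$ of $l$ with $\beta_i\le\mu_i$. Let $w$
be the shortest element of such a double coset. Put
$\gamma=(\mu_1-\beta_1,\beta_1,\dots,\mu_l-\beta_l,\beta_l)$, and let
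$\mathcal U$ be the set of shortest right coset representatives of
$\Sym_\gamma$ in $\Sym_\mu$. The shortest right coset representatives of
$\Sym_{(n-l,l)}$ in the double coset are the $wu$ with $u\in\mathcal U$,
and
\[
  T_{wu}=T_wT_u,\qquad T_wx_\gamma=x_{(\mu-\beta,\beta)}T_w,\qquad
  x_\mu=x_\gamma\textstyle\sum_{u\in\mathcal U}T_u .
\]
So $N^+$ is the direct sum of the spaces $N\otimes T_{wu}$, and for
$y\in N$,
\[
  (y\otimes T_{wu})x_\mu
  =q^{\ell(u)}\sum_{u'\in\mathcal U}yx_{(\mu-\beta,\beta)}\otimes T_{wu'} .
\]
The sign character vanishes on $x_\beta$ unless $\beta=(1^l)$, in which
case $\mu-\beta=\bar\mu$. This proves \eqref{eq:mackey}.

By \eqref{eq:mackey}, $x_\lambda$ annihilates $N^+$, and hence so does
$I_R^\lambda=\He_R[\dom\lambda]$. A partition $\nu\dom\bar\lambda$ has at
most $l$ nonzero parts, and $\mu=\nu+(1^l)$ dominates $\lambda$. Thus
$Nx_\nu=0$ by \eqref{eq:mackey}, which says that
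$x_\nu\in I_R^{\bar\lambda}$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $R$ be a field and suppose that $I_R^\lambda=\He_R[\dom\lambda]$.
Then $w_d(\mu)\ge w_d(\lambda)$ for all $d\in\Omega$ and all partitions
$\mu\dom\lambda$.
\end{lem}

\begin{proof}
Let $O$ be the localization of $\ZZ$ at the kernel of $\ZZ\to R$. The
elements $T_ux_\lambda T_w$ lie in the free $O$-module
$\He_O[\dom\lambda]$. They span it after base change to $R$, and hence
after base change to the residue field of $O$. By Nakayama's lemma they
span it over $O$. So $x_\mu\in I_O^\lambda$, and applying the trivial
character gives $[\mu]!\in[\lambda]!\,O$. For $d\in\Omega$, the
polynomial $\Phi_d$ remains prime in the unique factorization domain
$O$. Now compare its multiplicities in $[\mu]!$ and $[\lambda]!$.
\end{proof}

\section{Tensor space}\noindent
Put $W_k=M_R^{(n-k,k)}$ for $0\le k\le n$, and $W=\bigoplus_kW_k$. This
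is a model for the $n$th tensor power of a free module of rank two. We
label the basis in (P1) by second rows, so that $W$ has the basis
$\{m_A:A\subseteq\{1,\dots,n\}\}$. Define linear operators, written on
the left, by
\begin{align*}
  F^{(t)}m_A&=\sum_{|C|=t,\ C\cap A=\emptyset}
     q^{\#\{(a,c)\in A\times C\,:\,a<c\}}\,m_{A\cup C},\\
  Em_A&=\sum_{j\in A}q^{\#\{c\notin A\,:\,c>j\}}\,m_{A\setminus\{j\}},
\end{align*}
and put $F=F^{(1)}$. These are the usual operators of quantum
$\mathfrak{sl}_2$, rescaled so that no square root of $q$ is needed.

\begin{lem}\label{lem:ops}
The operators $E$ and $F^{(t)}$ commute with $\He_R$, and
\begin{equation}\label{eq:FF}
  F^{(s)}F^{(t)}=\qbin{s+t}{t}F^{(s+t)} .
\end{equation}
For $|A|=k$ and $1\le t\le n-2k$ we have
\begin{equation}\label{eq:EF}
  EF^{(t)}m_A=F^{(t)}Em_A+q^k[n-2k-t+1]F^{(t-1)}m_A .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $R=\ZZ$. Summing over the orders in which the
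elements of $C$ can be added gives $F^t=[t]!\,F^{(t)}$, and
\eqref{eq:FF} follows. The terms of $E$ and $F$ which remove or add an
element other than $i$ or $i+1$ visibly commute with $T_i$. For the
remaining terms it is enough to take $n=2$, where the check is immediate
from (P1). So $E$, $F$ and $F^{(t)}$ commute with $\He_R$.

In $(EF-FE)m_A$ the coefficients of all $m_B$ with $B\ne A$ cancel. Put
$h(j)=\#\{a\in A:a\le j\}+\#\{c\notin A:c>j\}$. The contribution of $j$
to the coefficient of $m_A$ is $[h(j-1)]-[h(j)]$. Hence $EF-FE$ acts on
$W_k$ as $[n-k]-[k]$. Therefore $(EF^t-F^tE)m_A$ is $F^{t-1}m_A$ times
\[
  \sum_{s=0}^{t-1}\bigl([n-k-s]-[k+s]\bigr)=q^k[t][n-2k-t+1].
\]
Dividing by $[t]!$ gives \eqref{eq:EF}.
\end{proof}

Call $A$ \emph{standard} if $|A\cap\{1,\dots,j\}|\le j/2$ for all $j$.
The next lemma is a $q$-analogue of the basis used by Bier \cite{Bier}
to derive Wilson's diagonal form for inclusion matrices \cite{Wil}.

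\begin{lem}\label{lem:Bier}
The vectors $F^{(t)}m_A$, for $A$ standard and $0\le t\le n-2|A|$, form
a basis of $W$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. We pass from $n$ to $n+1$. Let $u\mapsto u^0$
and $u\mapsto u^1$ be the linear maps from $W$ to its counterpart for
$n+1$ given by $m_B\mapsto m_B$ and $m_B\mapsto m_{B\cup\{n+1\}}$. Let
$A\subseteq\{1,\dots,n\}$ be standard, and put $l=n-2|A|$. The proposed
basis vectors for $n+1$ belonging to $A\cup\{n+1\}$ and to $A$ are
\begin{gather*}
  (F^{(t)}m_A)^1\qquad(0\le t\le l-1),\\
  (F^{(t)}m_A)^0+q^{|A|}(F^{(t-1)}m_A)^1\qquad(0\le t\le l+1),
\end{gather*}
where $F^{(-1)}=0$. As $A$ varies there are $2^{n+1}$ of them. Their
span contains $(F^{(t)}m_A)^0$ for $t\le l$, and so by induction it
contains every $u^0$. Taking $t=l+1$, we see that it contains
$(F^{(l)}m_A)^1$, and therefore every $u^1$. A spanning set of this size
is a basis.
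\end{proof}

\begin{lem}\label{lem:embed}
Let $R$ be a field, let $a\ge b\ge1$, and suppose that
$\Theta_{(a,b)}(q)\ne0$. Then $M_R^{(a+1,b-1)}$ embeds in $M_R^{(a,b)}$.
\end{lem}

\begin{proof}
Put $n=a+b$ and $r=a-b$. By Lemma \ref{lem:Bier}, $W_{b-1}$ has the
basis $u_A=F^{(j-1)}m_A$, where $A$ is standard and $j=b-|A|$ lies in
$\{1,\dots,b\}$. By hypothesis, each $d\in\Omega$ with $d\le b$
satisfies (E1) or (E2) for $(a,b)$. So one of the following cases holds.

\emph{Case 1: $\Omega$ has no element $d\le b$.} Then
$Fu_A=[j]F^{(j)}m_A$ with $[j]\ne0$, so $F\colon W_{b-1}\to W_b$ is
injective.

\emph{Case 2: $b\in\Omega$ and $b\mid r+1$.} We use
$F^{(r+1)}\colon W_{b-1}\to W_a$; note that $W_a\simeq W_b$ by (P2). We
have
\[
  F^{(r+1)}u_A=\qbin{r+j}{j-1}F^{(r+j)}m_A ,
\]
and $F^{(r+j)}m_A$ is a basis vector, since $n-2|A|=r+2j$. Let
$d\in\Omega$. If $d\mid b$, then $(r+1)\bmod d=0$. Otherwise $b\mid d$,
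and then $(r+1)\bmod d\le d-b$, while $j-1<b$. By \eqref{eq:carry} the
Gaussian coefficient is nonzero in $R$, so the map is injective.

\emph{Case 3: $r$ is odd, and $2$ is the only element $d\le b$ of
$\Omega$.} Here $q=-1$. We use $F+F^{(2)}E\colon W_{b-1}\to W_b$. The
vector $Em_A$ is a combination of basis vectors $F^{(s)}m_B$ with
$|B|<|A|$. By Lemma \ref{lem:ops},
\[
  (F+F^{(2)}E)u_A\equiv
  \Bigl([j]+q^{|A|}[r+j+2]\qbin{j}{2}\Bigr)F^{(j)}m_A
\]
modulo the basis vectors of $W_b$ with $|B|<|A|$; for $j=1$ the Gaussian
coefficient is read as $0$. If $j$ is odd, the scalar is $1$. If $j$ is
even, it is $\pm\qbin{j}{2}$, which by \eqref{eq:carry} is, up to sign,
a product of values $\Phi_d(q)$ with $3\le d\le b$. So the scalar is
never zero, and the map is injective by triangularity.
\end{proof}

\section{The annihilator over a field}\noindent
Let $\DEnd(M_R^\lambda)$ be the algebra of $R$-linear endomorphisms of
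$M_R^\lambda$ which commute with $\End_{\He_R}(M_R^\lambda)$. The action
of $\He_R$ gives a map
\[
  \rho_R\colon\He_R/J_R^\lambda\longrightarrow\DEnd(M_R^\lambda),
\]
and $M_R^\lambda$ has the \emph{double centralizer property} if $\rho_R$
is surjective. Taking commutators with the $s$ elements of the basis in
(P3) gives a complex of finitely generated free $R$-modules
\begin{equation}\label{eq:complex}
  0\longrightarrow\He_R/J_R^\lambda\xrightarrow{\ \rho_R\ }
  \End_R(M_R^\lambda)\xrightarrow{\ \sigma_R\ }\End_R(M_R^\lambda)^{\oplus s}
\end{equation}
with $\ker\sigma_R=\DEnd(M_R^\lambda)$. It is obtained by base change
from the same complex over $\ZZ$.

\begin{thm}\label{thm:field}
Let $R$ be a field and $\lambda\vdash n$. The following are equivalent.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item $\Theta_\lambda(q)\ne0$.
\item $M_R^\mu$ embeds in $M_R^\lambda$ for every partition
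$\mu\dom\lambda$.
\item $\ann M_R^\lambda=\He_R[\notlessdom\lambda']^\sharp$.
\item $\He_Rx_\lambda\He_R=\He_R[\dom\lambda]$.
\item $M_R^\lambda$ has the double centralizer property.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and join $\lambda$ to $\mu$ as in Lemma \ref{lem:chain}. At
each step, Lemma \ref{lem:embed} gives an embedding
$M_R^{(a+1,b-1)}\to M_R^{(a,b)}$. Tensor it with the trivial modules for
the other parts and induce to $\He_R$. Induction is exact, so (b)
follows from (P2). By Lemma \ref{lem:perp}, (b) implies (c) and (c)
implies (d).

Assume (d), and suppose that $d\in\Omega\cap D(\lambda)$. Choose
$\kappa$ and $\mu$ as in Lemma \ref{lem:drop}. By Lemma
\ref{lem:column}, statement (d) also holds for $\kappa$. Lemma
\ref{lem:lift} then gives $w_d(\mu)\ge w_d(\kappa)$, a contradiction.
Thus (a)--(d) are equivalent.

Assume that they hold. We prove (e), beginning with a standard argument
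on double centralizers (compare \cite[\S14]{AF}). For $\mu\dom\lambda$
choose an embedding $\iota_\mu\colon M_R^\mu\to M_R^\lambda$ and, by
self-duality, a surjection $\pi_\mu\colon M_R^\lambda\to M_R^\mu$. Take
both to be the identity for $\mu=\lambda$. Let
$g\in\DEnd(M_R^\lambda)$. It preserves the image of $\iota_\mu\pi_\mu$,
so there is a unique linear endomorphism $g_\mu$ of $M_R^\mu$ with
$\iota_\mu g_\mu=g\iota_\mu$. For a homomorphism
$\phi\colon M_R^\mu\to M_R^\nu$ with $\mu,\nu\dom\lambda$, the map $g$
commutes with $\iota_\nu\phi\pi_\mu$, and so
$g_\nu\phi\pi_\mu=\phi\pi_\mu g$. The case $\phi=1$ gives
$g_\mu\pi_\mu=\pi_\mu g$, and hence $g_\nu\phi=\phi g_\mu$ in general.

If $g_\nu=0$ for all $\nu\sdom\mu$, it follows that $g_\mu$ kills the
sum of the images in (P4) and maps into the intersection of the kernels
in (P4). Such maps form a space of dimension at most $(f^\mu)^2$. Going
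through the partitions $\mu\dom\lambda$ from the most dominant
downwards, we obtain $\dim\DEnd(M_R^\lambda)\le N_\lambda$. By (c),
$\rho_R$ is injective, so it is bijective.

Finally assume (e). We argue by semicontinuity, as in
\cite[Lemma 3.5]{Don:dc}. Over $\Q(z)$ condition (a) holds, so
$\rho_{\Q(z)}$ is injective and $\dim\ker\sigma_{\Q(z)}\ge N_\lambda$.
The rank of a matrix cannot increase under specialization, so
$\dim\ker\sigma_R\ge N_\lambda$. The surjection $\rho_R$ is therefore
injective, which is (c).
\end{proof}

\section{The annihilator over a commutative ring}\noindent
We use McCoy's theorem \cite[Chapter 3]{Nor}: a linear map
$R^N\to R^{N'}$ is injective if and only if the ideal generated by the
$N\times N$ minors of its matrix has zero annihilator in $R$.

\begin{thm}\label{thm:ring}
Let $R$ be any nonzero commutative ring, let $q\in R$ be a unit, and let
$\lambda\vdash n$.
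\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item We have $\ann M_R^\lambda=\He_R[\notlessdom\lambda']^\sharp$ if
and only if $\Theta_\lambda(q)$ is not a zero divisor in $R$.
\item The map $\rho_R\colon\He_R/J_R^\lambda\to\DEnd(M_R^\lambda)$ is
bijective if and only if $\Theta_\lambda(q)$ is a unit in $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\theta=\Theta_\lambda(q)$.

(a) Let $\mathfrak a\subseteq\ZZ$ be the ideal of
$N_\lambda\times N_\lambda$ minors of $\rho_\ZZ$ in \eqref{eq:complex}.
Apply Theorem \ref{thm:field} to the residue fields of $\ZZ$. It shows
that a prime ideal contains $\mathfrak a$ if and only if it contains
$\Theta_\lambda$. Since $\Theta_\lambda$ is a product of distinct primes
of $\ZZ$, the radical of $\mathfrak a$ is $\Theta_\lambda\ZZ$. Hence
$\theta^mR\subseteq\mathfrak aR\subseteq\theta R$ for some $m\ge1$. So
$\mathfrak aR$ has zero annihilator exactly when $\theta$ is not a zero
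divisor, and McCoy's theorem gives (a).

(b) Suppose that $\theta$ is a unit. We show that \eqref{eq:complex} is
exact, and may assume that $R$ is local. By Theorem \ref{thm:field} the
complex is exact over the residue field. A map of finitely generated
free $R$-modules which is injective over the residue field is split
injective, with free cokernel. Apply this first to $\rho_R$, and then to
the map induced by $\sigma_R$ on the cokernel of $\rho_R$. Exactness
follows.

Conversely, suppose that $\rho_R$ is bijective. By (a), $\theta$ is not
a zero divisor. If it is not a unit, apply (a) to the nonzero ring
$R/\theta R$. We obtain $h\in\He_R$, outside $J_R^\lambda+\theta\He_R$,
with $M_R^\lambda h\subseteq\theta M_R^\lambda$. Since $M_R^\lambda$ is
free and $\theta$ is not a zero divisor, $h$ acts as $\theta g$ for some
$g\in\DEnd(M_R^\lambda)$. By surjectivity some $h'\in\He_R$ acts as $g$,
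and by injectivity $h-\theta h'\in J_R^\lambda$. This is a
contradiction.
\end{proof}

\begin{rmk}
When the equality in (a) fails, the annihilator is not $\He_R[P]^\sharp$
for any $P$. Indeed, let $\nu\lessdom\lambda'$. By the Gale--Ryser
theorem there is a double coset $\Sym_\lambda w\Sym_\nu$ of size
$|\Sym_\lambda||\Sym_\nu|$. If $w$ is its shortest element, then
$x_\lambda T_wx_\nu^\sharp$ is a sum of unit multiples of distinct
elements $T_u$. So $x_\nu^\sharp$ does not annihilate $M_R^\lambda$.
\end{rmk}

\section{The annihilator in the two-row case}\noindent
We now compute the dimension of $\ann M_R^{(n-k,k)}$ over a field. Until
Theorem \ref{thm:tworow} we assume that $R$ is algebraically closed, of
characteristic $p\ge0$, and that $\Omega$ is nonempty with least element
$e$.

Let $G$ be the quantum group $GL_2$ at $q$, as in \cite{Don:book}, with
natural module $V$ and first Frobenius kernel $G_1$. For $q=1$ it is the
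ordinary group. Bars refer to the ordinary group $\overline G=GL_2(R)$.
Thus $\overline\Omega=\{p,p^2,\dots\}$ if $p>0$, while
$\overline\Omega=\emptyset$ if $p=0$. For $d\in\Omega$, let $X^{[d]}$ be
the Frobenius twist of a $\overline G$-module $X$ which multiplies its
weights by $d$. It is a $G$-module on which $G_1$ acts trivially.

We record a weight $(n_1,n_2)$ by the integer $n_1-n_2$, and we suppress
powers of the determinant. That is, all modules are homogeneous, and two
modules whose weights have the same parity are twisted into the same
degree before we consider maps between them. For $x\ge1$, let $\Weyl x$
and $\Til x$ be the Weyl module and the indecomposable tilting module of
highest weight $x-1$. The weights of $\Weyl x$ are $x-1,x-3,\dots,1-x$.
We call $x$ a \emph{factor} of a tilting module if $\Weyl x$ occurs in
its Weyl filtration. The \emph{level} of a nonzero homomorphism is one
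more than the largest weight of its image.

We use the following known facts; see \cite[\S\S3.2--3.4 and
Appendix]{Don:book}, \cite{Don:tilt}, \cite{STWZ}, and for (T1)
\cite{DPS}.

(T1) The module $V^{\otimes n}$ is tilting, and $\He_R$ maps onto its
endomorphism algebra. Its weight space of weight $n-2k$ is
$M_R^{(n-k,k)}$.

(T2) For tilting modules $X$ and $Y$, the maps $X\to Y$ of level at most
$x$, modulo those of smaller level, form a space of dimension
$(X:\Weyl x)(Y:\Weyl x)$.

(T3) For $1\le x\le e$, the module $L_x=\Til x=\Weyl x$ is simple, even
over $G_1$. Every $G$-map $L_x\otimes X^{[e]}\to L_x\otimes Y^{[e]}$ is
$1\otimes g^{[e]}$ for a $\overline G$-map $g\colon X\to Y$.

(T4) Put $Q_a=\Til{e+a}$. For $0<a<e$ this module is uniserial, with
layers $L_{e-a}$, $L_a\otimes\overline V^{[e]}$, $L_{e-a}$. It has the
same head and socle over $G_1$ as over $G$.

(T5) For $d\in\Omega$, $A\ge1$ and $0\le a<d$,
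\[
  \Til{dA+a}\simeq\Til{d+a}\otimes\bTil A^{[d]} .
\]
The factors of this module have multiplicity one. They are the numbers
$dA'+P$, where $A'$ is a factor of $\bTil A$ and $d+P$ is a factor of
$\Til{d+a}$. Here $A'\equiv A\pmod2$. The set of values of $P$ is
symmetric about $0$, lies in $[-a,a]$, and contains $0$ only if $a=0$.

\begin{lem}\label{lem:parity}
Let $\Til\gamma$ be a summand of $V\otimes\Til\beta$, let $x$ be a factor
of $\Til\gamma$, and let $d\in\Omega$. If $d\mid x$, then
$\lfloor\gamma/d\rfloor\equiv x/d\pmod2$. Otherwise
$\lfloor\gamma/d\rfloor=\lfloor\beta/d\rfloor$.
\end{lem}

\begin{proof}
By (T5), $d\mid x$ if and only if $d\mid\gamma$, and the first assertion
holds. Suppose that $d\nmid\gamma$. If $\beta<d$, then
$\gamma\le\beta+1$ gives $\gamma<d$. So let $\beta=dB+b$ with $B\ge1$
and $0\le b<d$.

By (T5), the character of $\Til y$ is divisible by that of $\Weyl d$ for
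every $y\ge d$. Hence so is the character of the sum of those summands
$\Til y$ of $V\otimes\Til{d+b}$ with $y<d$. The weights of this sum span
a shorter interval than those of $\Weyl d$, so the sum is zero. Thus all
summands have $d\le y\le2d$. Now tensor with $\bTil B^{[d]}$. A summand
with $y<2d$ gives $\Til{dB+y-d}$. A summand with $y=2d$ gives
$\Til d\otimes(\overline V\otimes\bTil B)^{[d]}$, whose summands all have
labels divisible by $d$. Hence $\lfloor\gamma/d\rfloor=B$.
\end{proof}

Let $r=x-1-2j$ be a weight of $\Weyl x$, let $d\ge2$, and put
$c=\lceil x/d\rceil$. We say that $r$ lies in a \emph{$d$-gap of $x$} if
\begin{equation}\label{eq:gap}
  |r-dc'|<dc-x\quad\text{for some integer }c'\equiv c\pmod2 .
\end{equation}
This forces $d\nmid x$. With $\delta=dc-x$, condition \eqref{eq:gap}
says that $j$ is congruent modulo $d$ to one of $-1,\dots,-\delta$. So
it is equivalent to
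\begin{equation}\label{eq:gap2}
  j\bmod d>(x-1)\bmod d .
\end{equation}

\begin{lem}\label{lem:key}
Let $x$ be a factor of both $\Til\alpha$ and $\Til\beta$, and let $r$ be
a weight of $\Weyl x$. There is a map $f\colon\Til\alpha\to\Til\beta$ of
level $x$ which vanishes in weight $r$ if and only if there is a
$d\in\Omega$ such that $r$ lies in a $d$-gap of $x$ and
\begin{equation}\label{eq:par}
  \lfloor\alpha/d\rfloor\equiv\lfloor\beta/d\rfloor\equiv
  \lceil x/d\rceil\pmod 2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $d$ exists. Put $c=\lceil x/d\rceil$ and $\delta=dc-x$.
Write $\alpha=dA+a$ and $\beta=dB+b$ with $0\le a,b<d$. We have
$A,B\ge1$, since otherwise $c=1$ and \eqref{eq:par} fails. By (T5) and
\eqref{eq:par}, $d-\delta$ is a factor of both $\Til{d+a}$ and
$\Til{d+b}$, and $c$ is a factor of both $\bTil A$ and $\bTil B$. By
(T2) there are maps $f_0$ and $f_1$ between these pairs of modules, of
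levels $d-\delta$ and $c$. Then $f_0\otimes f_1^{[d]}$ has level $x$.
Each weight of its image is at distance less than $d-\delta$ from
$d(c-1+2\Z)$, and hence at distance more than $\delta$ from $d(c+2\Z)$.
So $r$ is not such a weight.

We prove the converse by induction on $\alpha+\beta$, for $G$ and
$\overline G$ together. If $p>0$, then $\overline G$ is the case $q=1$
of $G$. If $p=0$, there is nothing to prove for $\overline G$, since the
image of $f$ would be a Weyl module. For the same reason no $f$ exists
if $\alpha<e$ or $\beta<e$. So write $\alpha=eA+a$ and $\beta=eB+b$,
with $A,B\ge1$ and $0\le a,b<e$. Put
\[
  X=\bTil A,\quad Y=\bTil B,\quad
  \TT=Q_a\otimes X^{[e]},\quad\TT'=Q_b\otimes Y^{[e]} .
\]
All congruences in the rest of the proof are modulo $2$ unless stated
otherwise. Since $x=eA'\pm a=eB'\pm b$ with $A'\equiv A$ and
$B'\equiv B$, either

(I)\quad $A\equiv B$ and $a=b$, or

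(II)\quad $A\not\equiv B$ and $a+b=e$.

Each integer of the same parity as $\alpha-1$ has exactly one expression
of one of the following two kinds:
\begin{align*}
  &w+er',\quad w\text{ a weight of }L_{e-a},\quad r'\equiv A-1
     &&(\text{\emph{outer} for }\TT);\\
  &w+er',\quad w\text{ a weight of }L_{a},\quad r'\equiv A
     &&(\text{\emph{inner} for }\TT).
\end{align*}
For $a=0$ only the first kind occurs. Below, radicals and socles are
taken over $G_1$. If $a>0$, then by (T4) the head and socle of $\TT$ are
both $L_{e-a}\otimes X^{[e]}$ and have only outer weights, while
$\rad\TT/\soc\TT=L_a\otimes(\overline V\otimes X)^{[e]}$ has only inner
weights. For a weight vector $\xi\in X$ of weight $r'$, the
$G_1$-submodule $Q_a\otimes\xi$ is generated by its vectors of the outer
weights $w+er'$.

\emph{Step 1. Reduction to a map of $\overline G$-modules.} Suppose that
(I) holds. If $a=0$, then $f=1\otimes g^{[e]}$ by (T3). If $a>0$, let
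$1\otimes g^{[e]}$ be the map induced by $f$ on heads. Then
$f-1\otimes g^{[e]}$ maps $\TT$ into $\rad\TT'$. As $\TT$ is generated by
its outer weight spaces, this difference maps into $\soc\TT'$. It
therefore equals $\epsilon\otimes h^{[e]}$ for some $h\colon X\to Y$,
where $\epsilon\in\End_G(Q_a)$ maps the head onto the socle. The maps
$f$ and $1\otimes g^{[e]}$ induce the same maps on the three layers. So
if $f$ vanishes in some weight, then so does $1\otimes g^{[e]}$, and
hence so does $\epsilon\otimes h^{[e]}$. One of these two terms has
level $x$, and we replace $f$ by it. Thus in case (I) we may assume, for
some $g\colon X\to Y$ of level $y$, that
\[
  f=1\otimes g^{[e]},\ \ x=ey+a,\qquad\text{or}\qquad
  f=\epsilon\otimes g^{[e]},\ \ x=ey-a .
\]

Suppose that (II) holds. The outer weights for $\TT$ are the inner
weights for $\TT'$, and conversely. Contravariant duality interchanges
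$\alpha$ and $\beta$ and preserves the weights of $\im f$, so we may
assume that $r$ is outer for $\TT$. Since $\TT$ is generated by its
outer weight spaces, $f$ maps it into $\rad\TT'$. It induces a map
\[
  1\otimes g^{[e]}\colon\TT/\rad\TT\longrightarrow\rad\TT'/\soc\TT',
  \qquad g\colon X\to\overline V\otimes Y .
\]
No weight of $\soc\TT'$ is outer for $\TT$. Hence $f$ vanishes in an
outer weight $w+er'$ if and only if $g$ vanishes in weight $r'$. So $g$
is nonzero, of level $y$ say, and $x\ge ey-a$. Moreover $f$ kills
$Q_a\otimes\xi$ whenever $\xi$ has weight at least $y$, so $x\le ey+a$.

In both cases $y\equiv A$ and $|x-ey|\le a$. Consequently, if
$d'\in\overline\Omega$ does not divide $y$ and $d=ed'$, then
$d\in\Omega$ and
\begin{equation}\label{eq:floors}
  \lceil x/d\rceil=\lceil y/d'\rceil,\quad
  \lfloor\alpha/d\rfloor=\lfloor A/d'\rfloor,\quad
  \lfloor\beta/d\rfloor=\lfloor B/d'\rfloor .
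\end{equation}

\emph{Step 2. The weight $r=w+er'$ is outer for $\TT$.} Then $g$
vanishes in weight $r'$. We have $e|r'|\le|r|+|w|<e(y+1)$ and
$r'\equiv y-1$, so $|r'|<y$. In case (I), apply the induction hypothesis
to $g$. In case (II), apply it to a component of $g$ of level $y$ which
maps into an indecomposable summand of $\overline V\otimes Y$, and use
Lemma \ref{lem:parity} for $\overline G$. In either case we obtain
$d'\in\overline\Omega$ and $c'$ such that, with $c=\lceil y/d'\rceil$,
\[
  \lfloor A/d'\rfloor\equiv\lfloor B/d'\rfloor\equiv c\equiv c',
  \qquad |r'-d'c'|\le d'c-y-1 .
\]
Put $d=ed'$. Then \eqref{eq:par} holds by \eqref{eq:floors}, and
\[
  |r-dc'|<e(d'c-y-1)+e-a=dc-ey-a\le dc-x .
\]

\emph{Step 3. The weight $r=w+er'$ is inner for $\TT$.} We are then in
case (I), with $|w|<a$ and $r'\equiv y$. If $f=\epsilon\otimes g^{[e]}$,
then $|r-er'|<a=ey-x$ and $A\equiv B\equiv y$, so $d=e$ has the required
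properties.

Let $f=1\otimes g^{[e]}$. Since $w\pm e$ are weights of $Q_a$, the map
$g$ vanishes in both weights $r'\pm1$. From $e|r'|<ey+2a$ and parity we
get $|r'|\le y$. Equality is impossible, because $\pm(y-1)$ are weights
of $\im g$. So we may write $r'+1=y-1-2j$ with $0\le j\le y-2$, and
apply the induction hypothesis to $r'+1$ and to $r'-1$. This gives
$d_+,d_-\in\overline\Omega$ respectively, neither dividing $y$.

One of these works for both weights. Otherwise \eqref{eq:gap2} gives
$j\equiv-1\pmod{d_+}$ and $j\equiv y-1\pmod{d_-}$, and then the smaller
of $d_+,d_-$ divides $y$. So let $d'$ work for both, and put
$c=\lceil y/d'\rceil$. In \eqref{eq:gap} each of $r'\pm1$ is within
$d'-2$ of the corresponding point $d'c'$, so the same $c'$ serves for
both. Hence $|r'-d'c'|\le d'c-y-2$. Put $d=ed'$. Again \eqref{eq:par}
holds by \eqref{eq:floors}, and
\[
  |r-dc'|<e(d'c-y-2)+a<dc-ey-a=dc-x .\qedhere
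\]
\end{proof}

Let $t$ be a standard tableau with $n$ boxes and at most two rows. For
$0\le m\le n$ put
\[
  t(m)=1+\#\{\text{entries}\le m\text{ in row }1\}
        -\#\{\text{entries}\le m\text{ in row }2\}.
\]
Call $t$ \emph{$d$-high} if the sequence $t(0),\dots,t(n)$ contains a
multiple of $d$, and the last such term is greater than $t(n)$.

\begin{thm}\label{thm:tworow}
Let $R$ be any field and let $\lambda=(n-k,k)\vdash n$. Then
$\dim\ann M_R^\lambda-\dim J_R^\lambda$ is the number of pairs $(s,t)$
of standard tableaux of a common shape $(n-i,i)$, $0\le i\le k$, for
which there is an integer $d\ge2$ such that
\[
  \Phi_d(q)=0,\qquad (k-i)\bmod d>(n-2i)\bmod d,
\]
and $s$ and $t$ are both $d$-high.
\end{thm}

\begin{proof}
If $\Omega$ is empty, both numbers are zero by Theorem \ref{thm:field}.
So assume it is not, and extend $R$ to its algebraic closure. Put
$r=n-2k$. By (T1) and Lemma \ref{lem:perp}, the space
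$\ann M_R^\lambda/J_R^\lambda$ is isomorphic to the space of
endomorphisms of $V^{\otimes n}$ vanishing in weight $r$, modulo those
vanishing in all weights $\ge r$.

Decompose $V^{\otimes n}$ into indecomposable summands, and filter the
maps between each ordered pair of summands by level. By (T2) and (T5),
each common factor $x$ gives a one-dimensional layer. Hence the required
dimension is the number of triples consisting of two summands
$\Til\alpha,\Til\beta$ and a common factor $x=n-2i+1$, with
$0\le i\le k$, which satisfy the condition of Lemma \ref{lem:key}. By
\eqref{eq:gap2}, $r$ lies in a $d$-gap of $x$ if and only if
$(k-i)\bmod d>(n-2i)\bmod d$.

It remains to express \eqref{eq:par} in terms of tableaux. Let
$d\,c_d(t)$ be the last multiple of $d$ in $t(0),\dots,t(n)$, and put
$c_d(t)=0$ if there is none. We claim that the tableaux $t$ with
$t(n)=x$ can be matched bijectively with the summands $\Til\alpha$ of
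$V^{\otimes n}$ having $x$ as a factor, so that
\[
  \lfloor\alpha/d\rfloor\equiv c_d(t)\pmod2\quad\text{for all }d\in\Omega .
\]
This is clear for $n=0$. The factors of $V\otimes\Til\alpha$, counted
with multiplicity, are the positive numbers $x\pm1$ with $x$ a factor of
$\Til\alpha$. So the one-box extensions of the tableaux attached to
$\Til\alpha$ can be matched with the factors of the summands of
$V\otimes\Til\alpha$. By Lemma \ref{lem:parity}, any such matching
preserves the congruences. The claim follows by induction.

If $d\nmid x$, then $c_d(t)$ is $\lceil x/d\rceil$ when $t$ is $d$-high
and $\lceil x/d\rceil-1$ when it is not. Thus \eqref{eq:par} says
exactly that both tableaux are $d$-high.
\end{proof}

\begin{ex}
Let $q=1$ and $p=2$. For $\lambda=(2,2)$ there is one pair, with $i=1$
and $d=2$; both tableaux have the sequence $1,2,3,4,3$. Since
$\dim J_R^\lambda=10$, the annihilator has dimension $11$, as stated in
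\cite[Example 7.4]{DN}. For $\lambda=(3,3)$ only $i=2$, $d=2$
contributes. Four tableaux of shape $(4,2)$ are $2$-high, so the image
of $R\Sym_6$ in $\End_R(M_R^{(3,3)})$ has dimension $132-16=116$.
\end{ex}

\section{Applications}\label{sec:appl}\noindent
Twisting by $\sharp$ transfers all our results to the signed permutation
modules, with $\He_R[\notlessdom\lambda']$ in place of $J_R^\lambda$. We
next make the criterion explicit in two cases.

\begin{cor}
Let $R$ be a field of characteristic $p>0$ and let $q=1$. The conditions
of Theorem \ref{thm:field} hold for the $R\Sym_n$-module $M_R^\lambda$
if and only if one of the following is true:
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item $\lambda_2<p$;
\item $\lambda_2=p>\lambda_3$ and $\lambda_1\equiv-1\pmod p$;
\item $p=2$ and $\lambda=(a,3,1^m)$, with $a$ even and $m\ge0$;
\item $p=2$ and $\lambda=(a,4,1^m)$, with $a\equiv3\pmod4$ and $m\ge0$.
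\end{enumerate}
\end{cor}

\begin{proof}
These are the cases in which $D(\lambda)$ contains no power of $p$.
\end{proof}

\begin{cor}
The equality $\ann M_R^\lambda=J_R^\lambda$ holds for all $R$ and $q$ if
and only if $\lambda$ is a hook, or $\lambda=(a,2,1^m)$ with $a$ odd, or
$\lambda=(a,3,1^m)$ with $a\equiv2\pmod6$. In these cases $M_R^\lambda$
always has the double centralizer property.
\end{cor}

\begin{proof}
These are the partitions with $D(\lambda)=\emptyset$. Now apply Theorem
\ref{thm:ring}.
\end{proof}

Finally, let $K$ be a field, let $X$ be an $m\times m'$ matrix of
indeterminates, and let $\dd_t\subseteq K[X]$ be the ideal generated by
its $t\times t$ minors. For $\lambda\vdash n$ put
$\dd^\lambda=\prod_i\dd_{\lambda_i}$ and
$\gamma_t(\lambda)=\sum_i\max(\lambda_i-t+1,0)$. The decomposition into
symbolic powers
\begin{equation}\label{eq:primary}
  \dd^\lambda=\bigcap_{t=1}^{\lambda_1}\dd_t^{(\gamma_t(\lambda))}
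\end{equation}
was proved in characteristic zero by De Concini, Eisenbud and Procesi
\cite{DEP}. Bruns and Vetter \cite{BV} proved it when the characteristic
exceeds $\min(\lambda_i,m-\lambda_i,m'-\lambda_i)$ for every $i$; see
\cite[Theorem 2.4]{BC}.

\begin{cor}
Let $K$ have characteristic $p>0$.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item If $m,m'\ge n$, then \eqref{eq:primary} holds if and only if
$D(\lambda)$ contains no power of $p$.
\item For $\lambda=(t,t)$ and any $m,m'\ge t$, \eqref{eq:primary} holds
if and only if $p>\min(t,m-t,m'-t)$.
\end{enumerate}
\end{cor}

\begin{proof}
In every characteristic, the right side of \eqref{eq:primary} is spanned
by the products of minors whose shape has all partial sums at least as
large as those of $\lambda$ \cite[Lemma 2.1 and Proposition 2.2]{BC}.
The first $n$ boxes of such a shape, read along rows, form a partition
$\mu\dom\lambda$. So \eqref{eq:primary} says that
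$\dd^\mu\subseteq\dd^\lambda$ for all $\mu\dom\lambda$.

(a) Consider the polynomials which have degree one in each of the first
$n$ rows and columns of $X$, and involve no other entries. Identify this
space with $K\Sym_n$ by $w\mapsto\prod_iX_{i,iw}$. It meets $\dd^\mu$ in
$(I_K^\mu)^\sharp$, and $x_\mu^\sharp$ is a product of principal minors.
Every product of minors of shape $\mu$ is obtained from $x_\mu^\sharp$
by a substitution $X_{ij}\mapsto X_{\phi(i),\psi(j)}$, and such
substitutions map each $\dd_t$ into itself. Hence
$\dd^\mu\subseteq\dd^\lambda$ if and only if $x_\mu\in I_K^\lambda$. Now
apply Theorem \ref{thm:field} with $q=1$.

(b) Sufficiency is the theorem of Bruns and Vetter. Suppose that
$p\le\min(t,m-t,m'-t)$. Specialize $X$ to a block diagonal matrix whose
blocks are the identity matrix of size $t-p$, a generic $2p\times2p$
matrix $Y$, and a zero matrix. For $|j|\le p$ this maps $\dd_{t+j}$ onto
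the ideal of minors of $Y$ of size $p+j$. So \eqref{eq:primary} for
$(t,t)$ and $X$ would imply \eqref{eq:primary} for $(p,p)$ and $Y$. This
contradicts (a), since $p\in D((p,p))$.
\end{proof}

\end{document}
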